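\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\gft}{\mathsf{GFT}}
\newcommand{\rev}{\mathsf{Rev}}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ob}{\overline{b}}
\newcommand{\ub}{\underline{b}}

\title{Online Two-Sided Markets:\\ Optimal Regret for Arbitrary Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an intermediary who repeatedly runs a second-price auction among several buyers and then offers a price to one seller. It sees the bids that meet the reserve and the seller's yes-or-no answer, and it wants to maximize the gain from trade without losing money overall. Lunghi, Castiglioni and Marchesi (2025) obtained $\tilde O(T^{2/3})$ regret against the best budget-balanced pair of prices when the two sides are independent or have a bounded density. They asked whether sublinear regret is possible otherwise.

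We show that the optimal regret is $\tilde\Theta(T^{2/3})$ for \emph{arbitrary} distributions. Our algorithm never runs a deficit, and it also competes with the best budget-balanced \emph{distribution} over pairs of prices. Its main tool is to round the seller's price up or down according to the winning bid. We also determine the cost of making this truthful. Under second-price payments, every truthful learner has linear regret. If the winner may receive a rebate of at most $M$, the optimal regret of learners that are truthful in expectation is $\tilde\Theta(T^{2/3}+T/(1+M))$.
\end{abstract}

\section{Introduction}

An intermediary between privately informed traders cannot in general be efficient, truthful, individually rational and self-financing at once \citep{MS83}. Online learning offers a more modest goal: trade repeatedly, and do almost as well as the best simple mechanism for the unknown distribution of valuations \citep{CB24}.

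\citet{LCM25} brought this approach to markets with one seller and many buyers. In each of $T$ rounds, the learner posts a reserve price $q$, observes the bids that meet it, and offers a price $p$ to the seller. Let $\ob$ and $\ub$ be the two highest buyer valuations and let $s$ be the seller's. The trade happens when $\ob\ge q$ and $s\le p$. Its \emph{gain from trade} is $\ob-s$, and its \emph{revenue} is $\max\{q,\ub\}-p$. \emph{Global budget balance} (GBB), introduced by \citet{BCCF24}, requires the total revenue to be nonnegative.

The GBB theorem of \citet{LCM25} gives $\tilde O(T^{2/3})$ regret against the best pair $(p,q)$ with nonnegative expected revenue. It assumes that the seller is independent of the buyers, or that the joint distribution has a bounded density. Without such an assumption, the good seller prices may fill an arbitrarily short interval, which yes-or-no answers cannot locate. The authors suggest that a successful algorithm would have to react to the current bids, and they leave its existence open. To our knowledge, no sublinear bound has been obtained since. We settle the question; Table~\ref{tab} compares our bounds with earlier ones.

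\begin{table}[t]
\centering\small
\caption{Comparison with earlier work. Here ``ind.'' means that the two sides are independent, and ``b.d.'' means bounded density. The baselines are defined in Section~\ref{sec:model}, and $\opt^\star$ is the largest of them. Our tight bounds also hold against $\opt$.}\label{tab}
\begin{tabular}{lllll}
\toprule
 & setting & assumption & baseline & regret\\
\midrule
\citet{BCCF24,CJLZ25} & 1 buyer, one bit & none & one price & $\tilde\Theta(T^{3/4})$\\
\citet{Jin26} & 1 buyer, semi feedback & none & one price & $\tilde\Theta(T^{2/3})$\\
\citet{LPCM26} & 1 buyer, one bit & b.d. & $\opt^{\rm D}$ & $\tilde O(T^{3/4})$\\
\midrule
\citet{LCM25} & second-price & none & $\opt^{\rm S}$ & $\tilde O(T^{2/3})$\\
 & second-price, DSIC & ind.\ or b.d. & $\opt$ & $\tilde O(T^{2/3})$\\
 & second-price & none & $\opt$ & open\\
\midrule
\textbf{This paper} & second-price & none & $\opt^\star$ & $\tilde\Theta(T^{2/3})$\\
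 & $M$-truthful & none & $\opt^\star$ & $\tilde\Theta(T^{2/3}+\frac{T}{1+M})$\\
 & second-price, DSIC & ind.\ or seller b.d. & $\opt^\star$ & $\tilde O(T^{2/3})$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our Results and Techniques}

Our first result is an $O(T^{2/3}\log^2T)$ regret bound for every distribution, in the protocol of \citet{LCM25} (Theorem~\ref{thm:main}). It strengthens their GBB theorem in two further ways. The baseline is the better of the best budget-balanced distribution over price pairs and the best strongly budget-balanced mechanism. Moreover, the cumulative revenue is nonnegative at all times with certainty, whereas their guarantee holds with high probability.

The algorithm never tries to locate the optimal seller price. Suppose that this price lies between two adjacent grid points, and consider the objective ``gain from trade plus $\lambda$ times revenue''. A seller whose valuation lies between the two points contributes an amount that is essentially determined by the bids, and the learner sees the bids before it makes its offer. It therefore offers the upper grid point when this amount is nonnegative and the lower one otherwise. Up to the grid spacing, this rule is as good as every price in between, for every realization of the valuations. The remaining work is to learn among about $T^{2/3}$ such rules from censored bids, and to set $\lambda$ from the current balance.

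A price that depends on the winning bid gives the winner a reason to overbid, so the learner of Theorem~\ref{thm:main} is not truthful. Our second result shows that this is unavoidable under second-price payments, and that rebates repair it. With rebates of at most $M$, the optimal regret of truthful learners is $\tilde\Theta(T^{2/3}+T/(1+M))$ (Theorems~\ref{thm:truthful} and~\ref{thm:lbM}). In particular, $M=T^{1/3}$ gives a truthful learner with the optimal rate. If one insists on second-price payments and dominant strategies, we still obtain the stronger baseline, under independence or a bounded density for the seller alone (Theorem~\ref{thm:dsic}).

Finally, lower bounds for posted prices do not cover learners that react to the bids, since these can outperform every fixed pair. We prove that they too suffer regret $\Omega(T^{2/3}/\log^{1/3}T)$ (Theorem~\ref{thm:lb}).

\subsection{Further Related Works}

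\paragraph{Online learning in bilateral trade}
With one buyer and GBB, the optimal regret against the best single price is known under one-bit feedback \citep{BCCF24,CJLZ25}. It is also known under semi feedback, which reveals one of the two valuations after both prices are posted \citep{Jin26}. The distributional baseline is due to \citet{BCCF24}, who show that it is unlearnable against an adversary. \citet{LPCM26} learn it in stochastic markets with a bounded density, and show that posted prices need such an assumption. We take the adaptive grid of reserves and the sharing of feedback between reserves from \citet{LCM25}. The decomposition of the gain from trade goes back to \citet{CB24}, and the dyadic revenue grid to \citet{BCCF24}.

\paragraph{Bandits with long-term constraints}
The closest algorithm to ours is that of \citet{LCM26}, for bilateral trade with smooth distributions. It alternates between revenue maximization and a primal-dual method whose multiplier is $O(\log T)$, and thereby avoids Slater's condition. We use the same plan. Our multiplier is a function of the balance, in the style of the drift-plus-penalty method \citep{Neely14}. Our estimators use implicit exploration on a feedback graph \citep{KNVM14,Neu15}.

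\paragraph{Truthfulness with limited feedback}
\citet{BKS15} make a monotone allocation rule truthful in expectation by occasionally lowering a bid and paying a large rebate. \citet{WS12} study the trade-offs of such constructions. Our payment rule is a two-point version of this idea.

\section{Repeated Two-Sided Markets}\label{sec:model}

There are $n\ge1$ buyers and one seller in each round. Their valuations $(\mathbf b_t,s_t)\in[0,1]^{n+1}$ are drawn independently across rounds from an unknown distribution $\mathcal P$. We write $\ob$ and $\ub$ for the largest and second-largest entries of $\mathbf b$, counted with multiplicity, with $\ub=0$ if $n=1$. Ties are broken by index. The \emph{clearing price} at reserve $q$ is $c(q)=\max\{q,\ub\}$. Algorithm~\ref{alg:protocol} describes a round.

\begin{algorithm}[h]
\caption{Round $t$ of the interaction}\label{alg:protocol}
\begin{algorithmic}[1]
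\State The learner posts a reserve $q_t\in[0,1]$ and observes the bids that are at least $q_t$.
\State It chooses a seller price $p_t\in[0,1]$ and a charge $y_t$, and observes $\I(s_t\le p_t)$.
\State If $\ob_t\ge q_t$ and $s_t\le p_t$, the highest bidder gets the item and pays $y_t$, and the seller receives $p_t$.
\end{algorithmic}
\end{algorithm}

If the trade happens, we set $\gft_t=\ob_t-s_t$ and $\rev_t=y_t-p_t$. Otherwise both are zero.

\subsection{Budget Balance and Incentives}

The \emph{balance} is $B_t=\sum_{\tau\le t}\rev_\tau$. A learner is \emph{GBB} if $B_T\ge0$ almost surely. The seller faces a posted price, so only the buyers' incentives need discussion. We consider two classes of learners.
\begin{itemize}
\item A \emph{second-price learner} always charges $y_t=c(q_t)$. This is the protocol of \citet{LCM25}, in which bids equal valuations. If $p_t$ depends on the current bids only through $c(q_t)$ whenever the reserve is met, then the round is dominant-strategy incentive compatible (DSIC).
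\item An \emph{$M$-truthful learner}, for a finite $M\ge0$, may use any charge in $[-M,\ob_t]$. A negative charge is a \emph{rebate}. For every past, every seller valuation and all bids of the other buyers, truthful bidding must maximize each buyer's expected utility. The expectation is only over the learner's coins in the current round.
\end{itemize}
A DSIC second-price learner is $0$-truthful.

\subsection{Learning Problems}

Let $\gft(p,q)$ and $\rev(p,q)$ be the expected gain from trade and revenue of the fixed pair $(p,q)$ with charge $c(q)$. Let $\gft^{\rm S}(q)$ be the expected gain from trade of the strongly budget-balanced mechanism, which has reserve $q$ and offers $c(q)$ to the seller. With $\gamma$ ranging over distributions on $[0,1]^2$, define
\begin{align*}
\opt&=\sup\{\gft(p,q):\rev(p,q)\ge0\}, & \opt^{\rm S}&=\sup_q\gft^{\rm S}(q),\\
\opt^{\rm D}&=\sup\{\E_\gamma\gft(p,q):\E_\gamma\rev(p,q)\ge0\}, & \opt^\star&=\max\{\opt^{\rm D},\opt^{\rm S}\}.
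\end{align*}
The two baselines of \citet{LCM25} are $\opt$ and $\opt^{\rm S}$, and both are at most $\opt^\star$. The \emph{regret} against a baseline $V$ is $TV-\E\sum_t\gft_t$. We prove upper bounds against $\opt^\star$ and lower bounds against $\opt$.

Throughout, $T\ge8$ and $\delta\in(0,1/2]$, and $O(\cdot)$ hides absolute constants. We let $K=2^J$ be the smallest power of two with $K^3\ge T$, and we set
\[
\Lambda=2J,\qquad H=1+\Lambda,\qquad x_k=k/K\quad(0\le k\le K).
\]

\section{Decomposition and Rounding of the Lagrangian}\label{sec:round}

Fix the valuations and a multiplier $\lambda\in[0,\Lambda]$. The \emph{Lagrangian} of a pair $(p,q)$ is
\[
\Lag_\lambda(p,q)=\bigl(\ob-s+\lambda(c(q)-p)\bigr)\,\I(\ob\ge q,\ s\le p).
\]
Its expectation is $\gft(p,q)+\lambda\rev(p,q)$. For a grid point $x_k$, let
\[
w_k(q)=\ob-x_k+\lambda(c(q)-x_k)\in[-H,H].
\]
This is the value of trading with a seller of valuation $x_k$ at price $x_k$. The learner knows it as soon as some bid meets the reserve $q$. For $k<K$, define the \emph{rounded price}
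\[
\hat p_k(q)=\begin{cases}x_{k+1}&\text{if }w_k(q)\ge0,\\ x_k&\text{otherwise.}\end{cases}
\]
The next lemma takes the place of all distributional assumptions.

\begin{lemma}\label{lem:round}
For all valuations, all $q$, all $k<K$ and all $p\in[x_k,x_{k+1}]$,
\begin{equation}\label{eq:dec}
\Lag_\lambda(p,q)=\I(\ob\ge q)\bigl[(x_k-s)^++w_k(q)\,\I(s\le p)\bigr]+e\quad\text{for some }e\in[-H/K,\,1/K].
\end{equation}
Consequently, $g=\I(\ob\ge q)\bigl[(x_k-s)^++w_k(q)\I(s\le\hat p_k(q))\bigr]$ satisfies
\begin{equation}\label{eq:sandwich}
\Lag_\lambda(p,q)-1/K\ \le\ g\ \le\ \Lag_\lambda(\hat p_k(q),q)+H/K.
\end{equation}
\end{lemma}

\section{From Continuous Prices to Finitely Many Arms}\label{sec:grid}

\subsection{An Adaptive Grid of Reserves}

In the first $K$ rounds we post $p_t=q_t=0$, which reveals $\ob_t$. Let $Q=\{\ob_1,\dots,\ob_K,1\}$. For $q\in[0,1]$, let $q^\uparrow$ be the smallest element of $Q$ that is at least $q$.

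\begin{lemma}\label{lem:grid}
With probability at least $1-\delta$, every $q\in[0,1]$ satisfies $\mathcal P(q\le\ob<q^\uparrow)\le\varepsilon:=2\ln(K/\delta)/K$.
\end{lemma}

\subsection{A Dyadic Grid for Revenue}

For $0\le k<K$ and $d\in\{2^i/K:0\le i<J\}$, consider two second-price mechanisms:
\begin{itemize}
\item reserve $x_k+d$ and seller price $x_k$, provided that $x_k+d\le1$;
\item reserve $x_k$ and seller price $(c(x_k)-d)^+$.
\end{itemize}
Let $\mathcal F$ be the set of these mechanisms, so that $|\mathcal F|\le2KJ$. None of them ever has negative revenue or negative gain from trade. Let $\rev^\star$ be the largest expected revenue in $\mathcal F$.

\begin{lemma}\label{lem:rev}
Every pair $(p,q)$ satisfies $\gft(p,q)+\rev(p,q)\le\Lambda\rev^\star+4/K$.
\end{lemma}

\subsection{Arms and Their Scores}

An \emph{arm} $a$ consists of a reserve $q_a$ and a rule for the seller price, which matters only if the reserve is met. Given the valuations and $\lambda$, its \emph{score} is
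\[
g(a)=\I(\ob\ge q_a)(z_a-s)^++h(a),
\]
where $z_a\in[0,1]$ and $h(a)\in[-H,H]$ are as follows.
\begin{center}
\begin{tabular}{llll}
\toprule
arm & seller price & $z_a$ & $h(a)$\\
\midrule
$(k,q)\in\mathcal R=\{0,\dots,K-1\}\times Q$ & $\hat p_k(q)$ & $x_k$ & $w_k(q)\,\I(\ob\ge q,\,s\le\hat p_k(q))$\\
$q\in\mathcal S=Q$ & $c(q)$ & $c(q)$ & $(\ob-c(q))\,\I(\ob\ge q,\,s\le c(q))$\\
$a\in\mathcal F$ & as above & $0$ & $\Lambda$ times its realized revenue\\
\bottomrule
\end{tabular}
\end{center}
Arms in $\mathcal R$ and $\mathcal S$ have reserve $q$. The score of an arm in $\mathcal S$ equals its gain from trade. We write $\bar g_\lambda(a)$ for the expected score under $\mathcal P$. The algorithm uses $\cA_0=\mathcal F\cup\mathcal S$ when its balance is low, and $\cA_1=\mathcal R\cup\mathcal S$ otherwise. Each set matches the baseline in score.

\begin{lemma}\label{lem:comp}
On the event of Lemma~\ref{lem:grid}, for each $m\in\{0,1\}$ there is a distribution $\sigma_m$ on $\cA_m$ such that
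\[
\E_{a\sim\sigma_m}\bar g_\lambda(a)\ge\opt^\star-H\varepsilon-4/K\qquad\text{for all }\lambda\in[0,\Lambda].
\]
\end{lemma}

\section{Achieving No-Regret for Arbitrary Distributions}\label{sec:alg}

\subsection{Sharing Feedback Between Arms}

The first term of the score can be estimated for all arms at once by offering a uniformly random price. For the second term, bandit feedback on $K^2$ arms would be too slow. Playing $(k,q')$ reveals the bids relevant to every $(k,q)$ with $q\ge q'$, but the two arms may round in different directions. We identify a large set of cases in which they round alike.

Given $k$, $\lambda$ and $\ob$, call a number $u$ \emph{high} if $\ob-x_k+\lambda(u-x_k)\ge0$. For $a=(k,q)\in\mathcal R$, let
\[
\cN(a)=\begin{cases}\{(k,q')\in\mathcal R:q'\le q,\ q'\text{ is high}\}&\text{if }q\le\ob\text{ and }q\text{ is high},\\ \{(k,q')\in\mathcal R:q'\le q\}&\text{otherwise.}\end{cases}
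\]
For all other arms, let $\cN(a)=\{a\}$. Set $\xi=1/K^2$.

\begin{lemma}\label{lem:feedback}
After playing an arm $a'$, the learner can tell for every arm $a$ whether $a'\in\cN(a)$. If so, it can compute $\cN(a)$ and $h(a)$. Moreover, for all valuations and every distribution $\pi$ on $\cA_0$ or $\cA_1$,
\[
\sum_a\frac{\pi(a)}{\pi(\cN(a))+\xi}\le6KJ.
\]
\end{lemma}

\subsection{A GBB Algorithm}

Algorithm~\ref{alg:main} runs exponential weights separately on $\cA_0$ and $\cA_1$, with learning rate $\eta=1/(8HK^2)$. Its multiplier decreases with the balance according to
\[
\lambda(B)=\Lambda\min\{1,(2-B/K^2)^+\}.
\]
A subscript $t$ on $g$, $h$ or $\cN$ means that we use the valuations and the multiplier of round $t$. The parameter $\mu$ is needed only for truthfulness.

\begin{algorithm}[h]
\caption{Regret minimizer with bid-dependent rounding}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Input:} $T$ and $\mu\in\{0\}\cup[1/K,1/2]$. Let $\rho=(1-1/K)(1-\mu)\ge1/4$.
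\State Post $p_t=q_t=0$ for $t\le K$, and build $Q$, $\cA_0$ and $\cA_1$.
\For{$t=K+1,\dots,T$}
\State Set the mode $m_t=\I(B_{t-1}\ge K^2)$ and the multiplier $\lambda_t=\lambda(B_{t-1})$.
\State Draw $a_t\in\cA_{m_t}$ from $\pi_t(a)\propto\exp\bigl(-\eta\sum_{K<\tau<t:\,m_\tau=m_t}\hat\ell_\tau(a)\bigr)$.
\State Independently, choose one of the following three kinds of round.
\State \textbf{Probe} (probability $1/K$). Draw $U$ uniformly from $(0,1]$. Post $q_t=(1-m_t)U$ and $p_t=U$. Set
\[\hat\ell_t(a)=K\bigl(1-\I(\ob_t\ge q_a,\ s_t\le U\le z_a)\bigr)\qquad(a\in\cA_{m_t}).\]
\State \textbf{Regular} (probability $\rho$). Play $a_t$. Set
\[\hat\ell_t(a)=\frac{(H-h_t(a))\,\I(a_t\in\cN_t(a))}{\rho\,\bigl(\pi_t(\cN_t(a))+\xi\bigr)}\qquad(a\in\cA_{m_t}).\]
\State \textbf{Audit} (probability $(1-1/K)\mu$). Play $a_t$, but offer $x_k$ if $a_t=(k,q)\in\mathcal R$. Set $\hat\ell_t=0$.
\EndFor
\end{algorithmic}
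\end{algorithm}

The probe estimates are computable. In mode $1$, all bids are visible. In mode $0$, the indicator vanishes for arms in $\mathcal F$. For an arm $q\in\mathcal S$ it vanishes unless $\ob_t\ge U$, and then the learner sees $\ob_t$ and whether $\ub_t\ge U$. The algorithm keeps $O(K^2)$ weights and runs in polynomial time.

The charge is $y_t=c(q_t)$, with one exception. Suppose that $\mu>0$, the round is not a probe, $a_t=(k,q)\in\mathcal R$, the reserve is met, and $w_k(q)\ge0$. Write $c=c(q)$ and $r=\max\{c,\ x_k+\lambda_t(x_k-c)\}$. Then the charge is
\begin{equation}\label{eq:charge}
y_t=r\quad\text{in a regular round},\qquad y_t=r-(r-c)/\mu\quad\text{in an audit}.
\end{equation}

\begin{lemma}\label{lem:charge}
If $\mu>0$, Algorithm~\ref{alg:main} is $(1/\mu-1)$-truthful. Moreover, given the past and the valuations, the expected payment is at least what it would be with the same trades and the charge $c(q_t)$.
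\end{lemma}

Let $\E_t$ denote expectation given everything before round $t$. Let $\cT_m$ be the set of rounds $t>K$ in mode $m$, and write $\langle\pi,f\rangle=\sum_a\pi(a)f(a)$. The first of the next two lemmas says that the algorithm learns the scores. The second converts scores into gain from trade.

\begin{lemma}\label{lem:hedge}
With probability at least $1-\delta$, for both modes $m$ and all $a\in\cA_m$,
\[
\sum_{t\in\cT_m}\E_t\langle\pi_t,g_t\rangle\ge\sum_{t\in\cT_m}\bar g_{\lambda_t}(a)-O\bigl(HK^2\log(T/\delta)\bigr).
\]
\end{lemma}

\begin{lemma}\label{lem:balance}
We always have $B_t\ge0$ for all $t$. With probability at least $1-\delta$,
\[
\sum_{t=1}^T\gft_t\ge\sum_{t>K}\E_t\langle\pi_t,g_t\rangle-O\bigl(HK^2\log(T/\delta)+H\mu T\bigr).
\]
\end{lemma}

Together with Lemma~\ref{lem:comp}, these give our main results.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} with $\mu=0$ is a second-price learner whose balance is never negative. For every $n$ and every distribution $\mathcal P$, with probability at least $1-\delta$,
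\[
T\cdot\opt^\star-\sum_{t=1}^T\gft_t=O\bigl(T^{2/3}\log T\,\log(T/\delta)\bigr).
\]
In particular, its regret against $\opt^\star$ is $O(T^{2/3}\log^2T)$.
\end{theorem}

\begin{theorem}\label{thm:truthful}
Let $M\ge1$. Algorithm~\ref{alg:main} with $\mu=1/\min\{1+M,K\}$ is $M$-truthful, and its balance is never negative. It satisfies the bounds of Theorem~\ref{thm:main} with an additional term $O(T\log T/(1+M))$.
\end{theorem}

\section{Achieving No-Regret With DSIC Mechanisms}\label{sec:dsic}

Under a distributional assumption, the rounding can ignore the winning bid. The \emph{plain variant} of Algorithm~\ref{alg:main} has $\mu=0$ and replaces $\mathcal R$ by the fixed pairs $(x_k,q)$ with $0\le k\le K$ and $q\in Q$. Such an arm $a$ has
\[
z_a=x_k,\qquad h(a)=w_k(q)\I(\ob\ge q,\,s\le x_k),\qquad \cN(a)=\{(x_k,q'):q'\in Q,\ q'\le q\}.
\]

\begin{theorem}\label{thm:dsic}
The plain variant is a DSIC second-price learner whose balance is never negative. Suppose that the seller's marginal has a density bounded by $D$, or that $s$ is independent of $\mathbf b$, in which case we set $D=0$. Then it satisfies the bounds of Theorem~\ref{thm:main} with an additional term $O(DT^{2/3}\log T)$.
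\end{theorem}

A bound on the joint density implies the same bound on the seller's marginal. Hence Theorem~\ref{thm:dsic} strengthens the GBB theorem of \citet{LCM25} even within their class of mechanisms.

\section{Matching Lower Bounds}\label{sec:lb}

The first lower bound builds on Example~1 of \citet{LCM25}, where a good seller price must separate two very close valuations. We add a profile that makes this price budget balanced. We then show that a truthful learner needs large rebates to separate the two valuations by means of the bids.

\begin{theorem}\label{thm:lbM}
Let $n\ge2$ and $M\ge0$. For every $M$-truthful learner, GBB or not, there is a distribution on which its regret against $\opt$ is at least $T/(1024(1+M))$.
\end{theorem}

For the second lower bound, we place valuations on geometric scales near $0$ and near $1$. Then no bid-dependent rule does noticeably better than the better of the pairs $(0,0)$ and $(1,1)$. Telling which pair is better requires costly offers.

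\begin{theorem}\label{thm:lb}
Let $n\ge1$ and let $T$ be large enough. Consider a GBB learner that is second-price, or $M$-truthful for some $M$. There is a distribution on which its regret against $\opt$ is $\Omega(T^{2/3}/\log^{1/3}T)$. The hidden constant does not depend on $M$.
\end{theorem}

Combining Theorems~\ref{thm:main}, \ref{thm:truthful}, \ref{thm:lbM} and~\ref{thm:lb}, and using the trivial upper bound $T$ when $M<1$, gives the optimal rates.

\begin{corollary}
Let $n\ge2$, and take any of $\opt$, $\opt^{\rm D}$ and $\opt^\star$ as the baseline. Over all distributions, the minimax regret of GBB second-price learners is $\tilde\Theta(T^{2/3})$. That of GBB $M$-truthful learners is $\tilde\Theta(T^{2/3}+T/(1+M))$ for every $M\ge0$.
\end{corollary}

\section{Open Problems}

Our upper and lower bounds differ by logarithmic factors, and we do not know their correct powers. Also, our baselines let the seller price depend on the losing bids only in the strongly budget-balanced way. It would be interesting to compete with richer DSIC classes, such as mixtures of mechanisms that add a fixed fee or subsidy to the clearing price.

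\begin{thebibliography}{99}\small
\bibitem[Babaioff et~al.(2015)]{BKS15} M.~Babaioff, R.~Kleinberg, and A.~Slivkins. Truthful mechanisms with implicit payment computation. \emph{Journal of the ACM}, 2015. arXiv:1004.3630.
\bibitem[Bernasconi et~al.(2024)]{BCCF24} M.~Bernasconi, M.~Castiglioni, A.~Celli, and F.~Fusco. No-regret learning in bilateral trade via global budget balance. \emph{STOC}, 2024. arXiv:2310.12370.
\bibitem[Beygelzimer et~al.(2011)]{BLLRS11} A.~Beygelzimer, J.~Langford, L.~Li, L.~Reyzin, and R.~Schapire. Contextual bandit algorithms with supervised learning guarantees. \emph{AISTATS}, 2011.
\bibitem[Cesa-Bianchi et~al.(2024)]{CB24} N.~Cesa-Bianchi, T.~Cesari, R.~Colomboni, F.~Fusco, and S.~Leonardi. Bilateral trade: A regret minimization perspective. \emph{Mathematics of Operations Research}, 2024. arXiv:2109.12974.
\bibitem[Chen et~al.(2025)]{CJLZ25} H.~Chen, Y.~Jin, P.~Lu, and C.~Zhang. Tight regret bounds for fixed-price bilateral trade. arXiv:2504.04349, 2025.
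\bibitem[Jin(2026)]{Jin26} Y.~Jin. Tight regret bounds for bilateral trade under semi feedback. arXiv:2601.16412, 2026.
\bibitem[Koc\'ak et~al.(2014)]{KNVM14} T.~Koc\'ak, G.~Neu, M.~Valko, and R.~Munos. Efficient learning by implicit exploration in bandit problems with side observations. \emph{NeurIPS}, 2014.
\bibitem[Lunghi et~al.(2025)]{LCM25} A.~Lunghi, M.~Castiglioni, and A.~Marchesi. Online two-sided markets: Many buyers enhance learning. arXiv:2503.01529, 2025.
\bibitem[Lunghi et~al.(2026a)]{LPCM26} A.~Lunghi, M.~Piccinato, M.~Castiglioni, and A.~Marchesi. A stronger benchmark for online bilateral trade: From fixed prices to distributions. arXiv:2602.05681, 2026.
\bibitem[Lunghi et~al.(2026b)]{LCM26} A.~Lunghi, M.~Castiglioni, and A.~Marchesi. Regret minimization in bilateral trade with perturbed markets. arXiv:2605.10475, 2026.
\bibitem[Myerson(1981)]{Mye81} R.~Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 1981.
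\bibitem[Myerson and Satterthwaite(1983)]{MS83} R.~Myerson and M.~Satterthwaite. Efficient mechanisms for bilateral trading. \emph{Journal of Economic Theory}, 1983.
\bibitem[Neely(2014)]{Neely14} M.~Neely. A simple convergence time analysis of drift-plus-penalty for stochastic optimization and convex programs. arXiv:1412.0791, 2014.
\bibitem[Neu(2015)]{Neu15} G.~Neu. Explore no more: Improved high-probability regret bounds for non-stochastic bandits. \emph{NeurIPS}, 2015.
\bibitem[Wilkens and Sivan(2012)]{WS12} C.~Wilkens and B.~Sivan. Single-call mechanisms. \emph{EC}, 2012. arXiv:1011.6134.
\end{thebibliography}

\appendix

\section{Proofs Omitted from Section~\ref{sec:round}}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Writing $\ob-s=(p-s)+(\ob-p)$ gives
\[
\Lag_\lambda(p,q)=\I(\ob\ge q)\bigl[(p-s)^++\bigl(w_k(q)-(1+\lambda)(p-x_k)\bigr)\I(s\le p)\bigr].
\]
We have $0\le(p-s)^+-(x_k-s)^+\le1/K$ and $0\le(1+\lambda)(p-x_k)\le H/K$, which proves \eqref{eq:dec}. The price $\hat p_k(q)$ maximizes $w_k(q)\I(s\le p)$ over $p\in[x_k,x_{k+1}]$, whatever $s$ is. This gives the first inequality in \eqref{eq:sandwich}. The second follows from \eqref{eq:dec} at $p=\hat p_k(q)$.
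\end{proof}

\section{Proofs Omitted from Section~\ref{sec:grid}}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
Let $z=\varepsilon/2\ge1/K$. We may assume that $z<1/2$. Write $\ob_t=F^{-1}(V_t)$, where $F^{-1}$ is the quantile function of $\ob$ and the $V_t$ are independent and uniform on $(0,1)$. There are at most $K$ cells $((i-1)z,iz)$ contained in $(0,1)$. Each misses all of $V_1,\dots,V_K$ with probability $(1-z)^K\le\delta/K$. So with probability at least $1-\delta$, every cell contains some $V_t$.

The preimage of $[q,q^\uparrow)$ under $F^{-1}$ is an interval of length $\mathcal P(q\le\ob<q^\uparrow)$, and it contains no $V_t$. On the event above it contains no cell, so its length is at most $2z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rev}]
Let $x$ be the smallest grid point with $x\ge p$. Let $x'$ be the largest of $x_0,\dots,x_{K-1}$ with $x'\le q$. Since $(\ob-s)+(c(q)-p)=(\ob-p)+(c(q)-s)$,
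\begin{align*}
\gft(p,q)+\rev(p,q)&\le\E[(\ob-p)^+\I(s\le p)]+\E[(c(q)-s)^+\I(\ob\ge q)]\\
&\le\E[(\ob-x)^+\I(s\le x)]+\E[(c(x')-s)^+\I(\ob\ge x')]+2/K.
\end{align*}
Every $u\le1$ satisfies $u^+\le1/K+\sum_d d\,\I(u\ge d)$, where $d$ ranges over the $J$ values used in $\mathcal F$. The last line is therefore at most
\[
4/K+\sum_d d\,\mathcal P(\ob\ge x+d,\ s\le x)+\sum_d d\,\mathcal P(\ob\ge x',\ s\le c(x')-d).
\]
Each of these $2J=\Lambda$ summands is zero or is at most the expected revenue of a mechanism in $\mathcal F$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Suppose first that $\opt^\star=\opt^{\rm S}$. Choose $q$ with $\gft^{\rm S}(q)\ge\opt^\star-1/K$, and raise the reserve to $q^\uparrow$. When $\ob\ge q^\uparrow$, the seller price rises to $c(q^\uparrow)\le\ob$, which only adds trades of nonnegative gain. When $q\le\ob<q^\uparrow$, we lose at most $1$. So the arm $q^\uparrow\in\mathcal S$ has expected score at least $\opt^\star-1/K-\varepsilon$, and it serves for both modes.

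Now suppose that $\opt^\star=\opt^{\rm D}$. Averaging Lemma~\ref{lem:rev} over any feasible $\gamma$ gives $\opt^{\rm D}\le\Lambda\rev^\star+4/K$. So we can take $\sigma_0$ to be the point mass on the best arm of $\mathcal F$.

For $\sigma_1$, choose a feasible $\gamma$ with $\E_\gamma\gft(p,q)\ge\opt^{\rm D}-1/K$. Raising the reserve does not lower the clearing price, so
\[
\Lag_\lambda(p,q^\uparrow)\ge\Lag_\lambda(p,q)-H\,\I(q\le\ob<q^\uparrow).
\]
Since $\lambda\E_\gamma\rev(p,q)\ge0$, it follows that
\begin{equation}\label{eq:raise}
\E_\gamma\E_{\mathcal P}\Lag_\lambda(p,q^\uparrow)\ge\opt^{\rm D}-1/K-H\varepsilon\qquad\text{for all }\lambda\in[0,\Lambda].
\end{equation}
Let $\sigma_1$ be the law of $(k,q^\uparrow)$, where $(p,q)\sim\gamma$ and $k=\min\{\lfloor Kp\rfloor,K-1\}$. The claim follows from \eqref{eq:raise} and the first inequality in \eqref{eq:sandwich}.
\end{proof}

\section{Proofs Omitted from Section~\ref{sec:alg}}

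\begin{proof}[Proof of Lemma~\ref{lem:feedback}]
The first claim is immediate for $a\in\mathcal F\cup\mathcal S$. Let $a=(k,q)\in\mathcal R$. Then $a'\notin\cN(a)$ unless $a'=(k,q')$ with $q'\le q$. In that case, the learner sees all bids that are at least $q$.

If there is no such bid, then $h(a)=0$ and $\cN(a)$ is given by the second case of its definition. Otherwise, the learner knows $\ob$ and $c(q)$, and hence $w_k(q)$ and $\cN(a)$. It remains to show that $a$ and $a'$ offer the same price when $a'\in\cN(a)$.

Any number above a high number is high. So an arm $(k,u)$ rounds up exactly when $u$ or $\ub$ is high. If $q$ is high, then so is $q'$ by the definition of $\cN(a)$, and both arms round up. If $q$ is not high, then neither is $q'$, and both arms round up exactly when $\ub$ is high.

For the second claim, let $\alpha_1,\alpha_2,\ldots\ge0$ have sum at most $1$. Comparison with an integral gives
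\begin{equation}\label{eq:chain}
\sum_i\frac{\alpha_i}{\xi+\alpha_1+\dots+\alpha_i}\le\ln(1+1/\xi)=\ln(1+4^J)\le2J.
\end{equation}
For each $k$, apply \eqref{eq:chain} to the list of all reserves and to the list of high reserves, both in increasing order. Each $\cN(k,q)$ is the prefix ending at $q$ of one of these two lists. So $\mathcal R$ contributes at most $4KJ$ to the sum. Every other arm contributes at most $1$, and we have $|\mathcal F|\le2KJ$ and $|\mathcal S|\le2KJ$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:charge}]
Probes, the first $K$ rounds, and arms in $\mathcal F\cup\mathcal S$ are DSIC and charge $c(q_t)$. So condition on $a_t=(k,q)\in\mathcal R$ and on the round not being a probe. The round is then an audit with probability $\mu$.

Fix a buyer and the other bids. If this buyer wins, the numbers $c$ and $r$ in \eqref{eq:charge} do not depend on her bid, and $w_k(q)\ge0$ holds exactly when her bid is at least $r$. There are three cases.
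\begin{itemize}
\item If $s\le x_k$, every winning bid obtains the item with certainty. The expected payment is $c$, because $(1-\mu)r+\mu\bigl(r-(r-c)/\mu\bigr)=c$.
\item If $x_k<s\le x_{k+1}$, she obtains the item only by winning with a bid of at least $r$. She then obtains it with probability $1-\mu$, at price $r\ge c$.
\item If $s>x_{k+1}$, there is no trade.
\end{itemize}
In each case truthful bidding is optimal, and the expected payment is at least $c$ times the probability of trade. Finally, \eqref{eq:charge} is used only when $0\le c\le r\le\ob\le1$. Hence $1-1/\mu\le y_t\le\ob$.
\end{proof}

The next two proofs use a standard concentration bound (cf.\ \citealp{BLLRS11}). Let $X_t$ be bounded and adapted, with $\eta X_t\le1$. Then for every $\Gamma>0$, with probability at least $1-e^{-\Gamma}$,
\begin{equation}\label{eq:conc}
\sum_tX_t\le\sum_t\E_t[X_t+\eta X_t^2]+\Gamma/\eta.
\end{equation}
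Indeed, $e^x\le1+x+x^2$ for $x\le1$. So the exponential of $\eta$ times the partial sums of $X_t-\E_t[X_t+\eta X_t^2]$ is a supermartingale, and Markov's inequality applies.

\begin{proof}[Proof of Lemma~\ref{lem:hedge}]
Condition on the first $K$ rounds, so that the arms are fixed. Define the loss $\ell_t(a)=1+H-g_t(a)$. It equals $u+v$, where
\[
u=1-\I(\ob_t\ge q_a)(z_a-s_t)^+\in[0,1],\qquad v=H-h_t(a)\in[0,2H].
\]
Let $o=\pi_t(\cN_t(a))$, and let $\E'_t$ denote expectation given the past and the valuations of round $t$. Since $\Prob(s_t\le U\le z_a)=(z_a-s_t)^+$ and $\rho\ge1/4$,
\[
\E'_t\hat\ell_t(a)=u+\frac{v\,o}{o+\xi},\qquad
\E'_t\hat\ell_t(a)^2=Ku+\frac{v^2o}{\rho(o+\xi)^2}\le K+\frac{8Hv}{o+\xi}.
\]
Also, $0\le\eta\hat\ell_t(a)\le1$. Using $8H\eta=\xi$ for the first bound below, and Lemma~\ref{lem:feedback} for the other two, we get
\begin{align}
\E_t[\hat\ell_t(a)+\eta\hat\ell_t(a)^2]&\le\E_t\ell_t(a)+\eta K,\label{eq:m1}\\
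\E_t\langle\pi_t,\hat\ell_t\rangle&\ge\E_t\langle\pi_t,\ell_t\rangle-12HJ/K,\label{eq:m2}\\
\E_t\langle\pi_t,\hat\ell_t^2\rangle&\le W:=K+96H^2KJ.\label{eq:m3}
\end{align}

Fix a mode $m$; all sums below are over $\cT_m$. Let $Y_t=\langle\pi_t,\hat\ell_t-\frac\eta2\hat\ell_t^2\rangle$. In round $t\in\cT_m$, the total weight of $\cA_m$ is multiplied by $\langle\pi_t,e^{-\eta\hat\ell_t}\rangle\le1-\eta Y_t\le e^{-\eta Y_t}$. Hence, for every $a\in\cA_m$,
\[
\sum Y_t\le\sum\hat\ell_t(a)+\frac{\ln|\cA_m|}{\eta}.
\]
The mode is determined by the past. Applying \eqref{eq:conc} to $\I(m_t=m)\hat\ell_t(a)$ and using \eqref{eq:m1} gives
\[
\sum\hat\ell_t(a)\le\sum\E_t\ell_t(a)+\eta KT+\Gamma/\eta.
\]
Next, $0\le Y_t\le\langle\pi_t,\hat\ell_t\rangle$, so $\E_tY_t^2\le W$ by Jensen's inequality and \eqref{eq:m3}. Applying \eqref{eq:conc} to $-\I(m_t=m)Y_t$ and using \eqref{eq:m2} and \eqref{eq:m3} gives
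\[
\sum Y_t\ge\sum\E_t\langle\pi_t,\ell_t\rangle-T\bigl(12HJ/K+\tfrac32\eta W\bigr)-\Gamma/\eta.
\]
We have used \eqref{eq:conc} $O(K^2)$ times in total, so $\Gamma=O(\log(T/\delta))$ suffices for a union bound. Since $T\le K^3$ and $1/\eta=8HK^2$, every error term is $O(HK^2\log(T/\delta))$. The lemma follows by chaining the three displays, because $\E_t\ell_t(a)=1+H-\bar g_{\lambda_t}(a)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
We have $|\rev_t|\le1$ except in audits, where $|\rev_t|\le1/\mu\le K$ by Lemma~\ref{lem:charge}. Hence $\E_t\rev_t^2\le2K$. The revenue is nonnegative in the first $K$ rounds and in mode $0$. In mode $1$, the balance is at least $K^2$ before the round. So $B_t\ge0$ for all $t$.

\emph{From scores to the Lagrangian.} Fix $t>K$. By Lemma~\ref{lem:charge}, replacing the charge by $c(q_t)$ does not increase the expectation of $\gft_t+\lambda_t\rev_t$. After this replacement, that quantity lies in $[-H,H]$. In a regular round it is at least $g_t(a_t)-H/K$. For $\mathcal R$ this is \eqref{eq:sandwich}. For $\mathcal S$ the quantity equals the score. For $\mathcal F$ it holds because $\gft_t\ge0$ and $\lambda_t=\Lambda$ in mode $0$. A round fails to be regular with probability at most $1/K+\mu$, independently of $a_t$ and the valuations. Therefore
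\begin{equation}\label{eq:lagr}
\E_t[\gft_t+\lambda_t\rev_t]\ge\E_t\langle\pi_t,g_t\rangle-3H/K-2H\mu.
\end{equation}

\emph{From the Lagrangian to the gain from trade.} Let $\Phi(B)=\int_0^B\lambda(x)\,dx$, so that $0\le\Phi(B)\le\frac32\Lambda K^2$ for $B\ge0$. The function $\lambda(\cdot)$ is $(\Lambda/K^2)$-Lipschitz, so
\[
\Phi(B_t)-\Phi(B_{t-1})\ge\lambda_t\rev_t-\frac{\Lambda}{2K^2}\rev_t^2.
\]
Let $Z_t=\gft_t+\lambda_t\rev_t-\frac{\Lambda}{2K^2}\rev_t^2$. Summing over $t>K$, and using $\gft_t\ge0$ for $t\le K$, we get
\[
\sum_{t=1}^T\gft_t\ge\sum_{t>K}Z_t-\tfrac32\Lambda K^2.
\]
We have $|Z_t|\le1+2\Lambda|\rev_t|\le1/\eta$. This also gives $\E_tZ_t^2=O(H^2K)$. Applying \eqref{eq:conc} to $-Z_t$ shows that, with probability at least $1-\delta$,
\[
\sum_{t>K}Z_t\ge\sum_{t>K}\E_tZ_t-O\bigl(HK^2\log(T/\delta)\bigr).
\]
Finally, $\E_tZ_t\ge\E_t[\gft_t+\lambda_t\rev_t]-\Lambda/K$. The lemma now follows from \eqref{eq:lagr} and $T\le K^3$.
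\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:truthful}]
Truthfulness and the claims about the balance follow from Lemmas~\ref{lem:charge} and~\ref{lem:balance}. With probability at least $1-3\delta$, the events of Lemmas~\ref{lem:grid}, \ref{lem:hedge} and~\ref{lem:balance} all hold. For each mode $m$, average the inequality of Lemma~\ref{lem:hedge} over $a\sim\sigma_m$ and apply Lemma~\ref{lem:comp}. Adding the two modes and applying Lemma~\ref{lem:balance} gives
\[
\sum_{t=1}^T\gft_t\ge(T-K)\bigl(\opt^\star-H\varepsilon-4/K\bigr)-O\bigl(HK^2\log(T/\delta)+H\mu T\bigr).
\]
Here $TH\varepsilon=O(HK^2\log(T/\delta))$, $K\le2T^{1/3}$ and $H=O(\log T)$. In Theorem~\ref{thm:truthful}, we also have $\mu\le1/K+1/(1+M)$. Rescaling $\delta$ proves the high-probability bounds. Taking $\delta=1/T$ proves the bounds on the regret.
\end{proof}

\section{Proofs Omitted from Section~\ref{sec:dsic}}

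\begin{proof}[Proof of Theorem~\ref{thm:dsic}]
Every seller price depends on the bids only through the clearing price, so the learner is DSIC. The score of a new arm $(x_k,q)$ is exactly $\Lag_\lambda(x_k,q)$. Lemma~\ref{lem:feedback} still holds: arms with the same $k$ offer the same price, and \eqref{eq:chain} is applied once for each of the $K+1$ values of $k$. So Lemmas~\ref{lem:hedge} and~\ref{lem:balance} hold with the same proofs. We only need a replacement for $\sigma_1$ when $\opt^\star=\opt^{\rm D}$ and $\cT_1$ is nonempty.

Let $\lambda$ be the average of $\lambda_t$ over $\cT_1$. By \eqref{eq:raise}, there are $p\in[0,1]$ and $q\in Q$ with $\E\Lag_\lambda(p,q)\ge\opt^{\rm D}-1/K-H\varepsilon$. Choose $k<K$ with $p\in[x_k,x_{k+1}]$, and let
\[
\phi(x)=\E[w_k(q)\I(\ob\ge q)\I(s\le x)].
\]
Under independence, $\phi(x)=\E[w_k(q)\I(\ob\ge q)]\,\mathcal P(s\le x)$ is monotone. Under the density bound, $\phi$ is $HD$-Lipschitz. In both cases,
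\[
\max\{\phi(x_k),\phi(x_{k+1})\}\ge\phi(p)-HD/K.
\]
By \eqref{eq:dec}, one of the arms $a=(x_k,q)$ and $a=(x_{k+1},q)$ therefore satisfies
\[
\bar g_\lambda(a)\ge\opt^{\rm D}-H\varepsilon-O(H(1+D)/K).
\]
The expected score of this arm is affine in the multiplier, so $\sum_{t\in\cT_1}\bar g_{\lambda_t}(a)=|\cT_1|\,\bar g_\lambda(a)$. Lemma~\ref{lem:hedge} holds for all arms simultaneously, so we may apply it to $a$. We conclude as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Proofs Omitted from Section~\ref{sec:lb}}

In both proofs we fix a round and its past. Suppose that buyer $1$ bids $b>0$, all other buyers bid $0$, and the seller has valuation $s$. We write $\alpha(b,s)$ for the probability of trade and $\tau(b,s)$ for the expected payment of buyer $1$.

\begin{proof}[Proof of Theorem~\ref{thm:lbM}]
Let $N=2^T\lceil16(1+M)\rceil$ and $\Delta=1/(8N)$. Draw $x$ uniformly from $\{1/2+i\Delta:0\le i<N\}$. The distribution $\mathcal P_x$ has the following four profiles, in which all further buyers have valuation $0$.
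\begin{center}
\begin{tabular}{lcccc}
\toprule
$(s,b_1,b_2)$ & $(0,1,7/8)$ & $(x,1,0)$ & $(x+\Delta,1/4,0)$ & $(0,1/8,0)$\\
probability & $5/8$ & $1/8$ & $1/8$ & $1/8$\\
\bottomrule
\end{tabular}
\end{center}
The pair $(p,q)=(x,1/8)$ trades on all profiles but the third, which is the only one with negative gain. Since $x\le5/8$, its revenue is $\frac58(\frac78-x)-\frac14(x-\frac18)\ge\frac1{32}$. Hence $\opt=\E(\ob-s)^+$.

Consider the error probabilities
\[
e_1=1-\alpha(1,x),\qquad e_2=\alpha(1/4,x+\Delta),\qquad e_3=1-\alpha(1/8,0).
\]
Each profile has probability at least $1/8$ and $|\ob-s|\ge1/8$. So the regret of the round is at least $(e_1+e_2+e_3)/64$. Let $e_0$ be the probability that the price offered after the bids $(1/4,0,\dots,0)$ lies in $[x,x+\Delta)$. Then $\alpha(1/4,x)\le e_0+e_2$.

We derive three inequalities. First, when $s=0$, a buyer of valuation $1$ does not gain by bidding $1/8$, where she would be charged at most $1/8$. Thus
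\[
1-\tau(1,0)\ge\tfrac78(1-e_3).
\]
Second, when $s=x$, a buyer of valuation $1/4$ does not gain by bidding $1$. Charges are at least $-M$, so
\[
(\tfrac14+M)(e_0+e_2)\ge\tfrac14\alpha(\tfrac14,x)-\tau(\tfrac14,x)\ge\tfrac14(1-e_1)-\tau(1,x).
\]
Third, the bid $1$ always meets the reserve, and the ensuing price $p$ and charge $y$ do not depend on $s$. Hence
\[
\tau(1,x)-\tau(1,0)=-\E[y\,\I(p<x)]\le Me_1.
\]
Together these give $(1+M)(e_0+e_1+e_2+e_3)\ge1/8$.

It remains to bound $e_0$. Fix the learner's coins and, for each round, the index of the profile drawn. The bids then do not depend on $x$. So the learner's observations before round $t$ are determined by the seller's $t-1$ answers. As $x$ varies, the price that would be offered in round $t$ after the bids $(1/4,0,\dots,0)$ takes at most $2^{t-1}$ values. It therefore lies in $[x,x+\Delta)$ for at most $2^{t-1}$ values of $x$.

Thus the expectations of $e_0$ over all rounds sum to at most $2^T/N\le1/(16(1+M))$. Averaged over $x$, the regret is at least
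\[
\frac1{64}\left(\frac{T}{8(1+M)}-\frac1{16(1+M)}\right)\ge\frac{T}{1024(1+M)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
\emph{The instances.} Let $L=\lceil\log_2T\rceil$, $\kappa=1/(4L)$ and $\theta=(\kappa/T)^{1/3}$. For large $T$ we have $\kappa\le1/8$ and $\theta\le\kappa/32$. Let $\nu$ put mass $\kappa$ on each of the $L$ points $2^{-2},\dots,2^{-L-1}$, for a total mass of $1/4$. Obtain $\nu_\pm$ from $\nu$ by adding $\pm\theta$ at the point $1/4$ and $\mp\theta$ at the point $1/8$.

Only buyer $1$ has a nonzero valuation. The distribution $\mathcal P_\pm$ of $(s,b_1)$ puts
\[
\text{mass }1/2\text{ on }(0,1),\qquad\text{mass }\nu(u)\text{ on }(0,u),\qquad\text{mass }\nu_\pm(u)\text{ on }(1-u,1).
\]
The pairs $(0,0)$ and $(1,1)$ have zero revenue. We have $\int u\,d\nu=\kappa/2-\kappa2^{-L-1}\ge\kappa/2-1/T$. Using $(1,1)$ under $\mathcal P_+$ and $(0,0)$ under $\mathcal P_-$, we get
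\begin{equation}\label{eq:opts}
\opt_+\ge\tfrac12+\tfrac\kappa2+\tfrac\theta8-\tfrac1T,\qquad\opt_-\ge\tfrac12+\tfrac\kappa2-\tfrac1T.
\end{equation}

\emph{The Lagrangian of one round.} Let $q$ be the reserve, and let $1-v$ be the price that would be offered after the bids $(1,0,\dots,0)$. Both are functions of the past and the learner's coins. A seller with $s=0$ accepts every price, so $\alpha(b,0)=\Prob(q\le b)$. We claim that
\[
\tau(b,0)\le\E[q\,\I(q\le b)].
\]
For second-price learners this is an equality. For truthful learners, the envelope formula \citep{Mye81} says that the utility at valuation $b$ equals the utility at valuation $0$ plus $\int_0^b\alpha(u,0)\,du=\E(b-q)^+$. The utility at valuation $0$ is nonnegative, and the claim follows.

For a measure $\sigma$, define
\[
A_\sigma(v)=\frac{\kappa v}2+\int_{u\ge v}(u+\kappa v)\,d\sigma(u).
\]
The profile $(0,1)$ contributes at most $\frac12\E[1+\kappa(q-1+v)]$ to $\E_t[\gft_t+\kappa\rev_t]$. The profile $(0,u)$ contributes at most $\nu(u)\E[(u+\kappa q)\I(u\ge q)]$, because prices are nonnegative. The profile $(1-u,1)$ contributes at most $\nu_\pm(u)\E[(u+\kappa v)\I(u\ge v)]$, because charges are at most $1$. Hence
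\[
\E_t[\gft_t+\kappa\rev_t]\le\tfrac12-\tfrac\kappa2+\E_t[A_\nu(q)+A_{\nu_\pm}(v)].
\]
For $v\le1/4$, summing the geometric series gives $\int_{u\ge v}u\,d\nu\le\kappa(1/2-v)$, so $A_\nu(v)\le\kappa/2-\kappa v/4$. For $v>1/4$, we have $A_\nu(v)=\kappa v/2\le\kappa/2$. In particular $A_\nu(q)\le\kappa/2$, and so
\begin{equation}\label{eq:oneround}
\E_t[\gft_t+\kappa\rev_t]\le\tfrac12+\E_tA_{\nu_\pm}(v).
\end{equation}

The difference $A_{\nu_\pm}(v)-A_\nu(v)$ equals $\pm\theta/8$ for $v\le1/8$. It has absolute value at most $\theta/2$ for $1/8<v\le1/4$, and it vanishes for $v>1/4$. By \eqref{eq:opts}, the gap $\opt_\pm+1/T-1/2-A_{\nu_\pm}(v)$ is therefore at least as large as shown below.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & $v\le1/8$ & $1/8<v\le1/4$ & $v>1/4$\\
\midrule
under $\mathcal P_+$ & $0$ & $\kappa/64$ & $\theta/8$\\
under $\mathcal P_-$ & $\theta/8$ & $\kappa/64$ & $0$\\
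\bottomrule
\end{tabular}
\end{center}
Let $N_1$ and $N_2$ count the rounds in the first and second columns, and let $R_\pm$ be the regret under $\mathcal P_\pm$. By GBB, $\E\sum_t\gft_t\le\E\sum_t(\gft_t+\kappa\rev_t)$. Since $\kappa/64\ge\theta/8$, inequality \eqref{eq:oneround} gives
\begin{equation}\label{eq:three}
R_+\ge\tfrac\kappa{64}\E_+N_2-1,\qquad R_+\ge\tfrac\theta8\E_+[T-N_1]-1,\qquad R_-\ge\tfrac\theta8\E_-N_1-1.
\end{equation}

\emph{Information.} Consider the transcript consisting of the learner's coins, all bids, and the seller's answers. Given the past and the coins, the bid and the answer of a round have the same law under both instances unless $1/8<v\le1/4$. In that case the two laws differ only on the outcomes ``bid $1$, accept'' and ``bid $1$, reject''. These have probabilities $\frac12+\kappa\pm\theta$ and $\frac14-\kappa\mp\theta$. The Kullback--Leibler divergence of such a round is at most its $\chi^2$-divergence, which is at most $4\theta^2(2+8)=40\theta^2$. By the chain rule, the divergence between the two transcripts is at most $40\theta^2\,\E_+N_2$.

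If $\E_+N_2\ge1/(80\theta^2)$, then \eqref{eq:three} and $\kappa=\theta^3T$ give $R_+\ge\theta T/5120-1$. Otherwise, Pinsker's inequality bounds the total variation distance between the transcripts by $1/2$. Then $\E_+N_1-\E_-N_1\le T/2$, and \eqref{eq:three} gives $R_++R_-\ge\theta T/16-2$. In both cases,
\[
\max\{R_+,R_-\}=\Omega(\theta T)=\Omega\bigl(T^{2/3}/\log^{1/3}T\bigr).\qedhere
\]
\end{proof}

\end{document}
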